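\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\Hs}{\widetilde H^s}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Obstacle scattering for the fractional Laplacian]{Obstacle scattering for the fractional Laplacian: Rellich's theorem and the sharp resolvent bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P25, 35R11, 47A40, 35R30}
\keywords{fractional Laplacian, obstacle, embedded eigenvalue, limiting absorption principle, resolvent estimate, inverse scattering}

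\begin{document}

\begin{abstract}
Let $H$ be the operator $(-\Delta)^s$, $s>0$, with the Dirichlet condition on a compact set $K\subset\R^n$ whose complement is connected. With no other assumption on $K$, we prove that $H$ has no eigenvalues, that the limiting absorption principle holds at every positive energy, and that the wave operators are unitary. For smooth $K$ we bound the cut-off resolvent at energy $k^{2s}$ by $Ce^{Ck}$, whatever the trapping. This extends Burq's theorem to all orders, and we show that the bound is optimal for every $s$ when $n\geq3$. We also prove that the scattering amplitude at one energy determines $K$, if $K$ is the closure of its interior. The proofs rest on the positivity of the quotient $(|\xi|^{2s}-k^{2s})/(|\xi|^2-k^2)$, and on a Carleman estimate which requires no boundary condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and $s>0$, and let $H_0=(-\Delta)^s$ be the Fourier multiplier $|\xi|^{2s}$ in $L^2(\R^n)$. For an open set $\Omega$, we write $\Hs(\Omega)$ for the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$.

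\begin{definition}
An obstacle is a non-empty compact set $K\subset\R^n$ such that $\Omega=\R^n\setminus K$ is connected. It is smooth if it is the closure of an open set with $C^\infty$ boundary. We denote by $H$ the self-adjoint operator in $L^2(\Omega)$ given by the closed form $\||D|^su\|_{L^2(\R^n)}^2$ on $\Hs(\Omega)$.
\end{definition}

When $0<s<1$, $H$ is the restricted fractional Laplacian, and $-H$ generates the isotropic stable process killed on hitting $K$. When $s$ is an integer, $H$ is the clamped polyharmonic operator. We extend functions on $\Omega$ by zero, and put $R(z)=(H-z)^{-1}1_\Omega$ and $R_0(z)=(H_0-z)^{-1}$. The Agmon--H\"ormander spaces $B$ and $B^*$ of \cite{AH} have the norms
\[
\|u\|_B=\sum_{j\geq0}2^{j/2}\|u\|_{L^2(D_j)},\qquad \|u\|_{B^*}=\sup_{j\geq0}2^{-j/2}\|u\|_{L^2(D_j)},
\]
where $D_0=\{|x|<1\}$ and $D_j=\{2^{j-1}\leq|x|<2^j\}$ for $j\geq1$. The first theorem says that no positive energy is exceptional.

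\begin{theorem}\label{thmA}
For every obstacle, $H$ has no eigenvalues, and its spectrum is purely absolutely continuous. For every compact $I\subset(0,\infty)$,
\begin{equation}\label{lap}
\sup_{\lambda\in I,\ 0<\epsilon\leq1}\|R(\lambda\pm i\epsilon)\|_{B\to B^*}<\infty.
\end{equation}
If $u\in B$, the limits $R(\lambda\pm i0)u$ exist in the weak* topology of $B^*$ for all $\lambda>0$, and are weak* continuous in $\lambda$.
\end{theorem}

The second theorem describes the dynamics.

\begin{theorem}\label{thmB}
For every obstacle, the strong limits
\[
W_\pm=\lim_{t\to\pm\infty}e^{itH}1_\Omega e^{-itH_0}
\]
exist and are unitary from $L^2(\R^n)$ onto $L^2(\Omega)$. In particular, $H$ is unitarily equivalent to $H_0$.
\end{theorem}

The third theorem determines the worst possible growth of the resolvent at high energy.

\begin{theorem}\label{thmC}
Let $s>0$.

\noindent(i) For every smooth obstacle and every $\chi\in C_c^\infty(\R^n)$, there exists $C>0$ such that
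\begin{equation}\label{upper}
\|\chi R(k^{2s}\pm i0)\chi\|_{L^2\to L^2}\leq Ce^{Ck},\quad k\geq1.
\end{equation}

\noindent(ii) If $n\geq3$, there exist a smooth obstacle, $\chi\in C_c^\infty(\R^n)$, $c>0$ and $k_m\to\infty$ such that
\[
\|\chi R(k_m^{2s}+i0)\chi\|_{L^2\to L^2}\geq e^{ck_m}.
\]
\end{theorem}

Part (ii) holds although, for non-integer $s$, the kernel of $H_0$ reaches through any wall and decays only like a power. Part (i) gives a rate of local decay, for example for the Schr\"odinger ($\alpha=1$) and half-wave ($\alpha=\frac12$) groups of $H$.

\begin{corollary}\label{cor}
Let $K$ be a smooth obstacle, $\chi\in C_c^\infty(\R^n)$ and $\alpha,\sigma>0$. Let $\Theta\in C^\infty([0,\infty))$ equal $0$ near $0$ and $1$ near $\infty$. Then
\[
\big\|\chi e^{-itH^\alpha}\Theta(H)(1+H)^{-\frac{\sigma}{2s}}\chi\big\|_{L^2\to L^2}\leq C\big(\log(2+|t|)\big)^{-\sigma},\quad t\in\R.
\]
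\end{corollary}

The last theorem concerns the inverse problem. Let $k>0$ and $\omega\in\Sp$. We shall see that there is exactly one $f_\omega\in H^{-s}(\R^n)$ supported in $K$ such that
\begin{equation}\label{total}
u_\omega=e^{ik\omega\cdot x}-R_0(k^{2s}+i0)f_\omega
\end{equation}
satisfies the Dirichlet condition, which means that $\chi u_\omega\in\Hs(\Omega)$ for all $\chi\in C_c^\infty(\R^n)$. We call $\mathcal A_k(\omega',\omega)=\hat f_\omega(k\omega')$ the scattering amplitude.

\begin{theorem}\label{thmD}
Let $K_1$ and $K_2$ be obstacles, each the closure of its interior. If their scattering amplitudes agree on $\Sp\times\Sp$ for one $k>0$, then $K_1=K_2$.
\end{theorem}

For $s=1$ these statements form the core of obstacle scattering. The absence of eigenvalues is the theorem of Rellich \cite{Re}; see \cite{LP} for the wave operators and \cite{CK} for the inverse problem. The bound \eqref{upper} and the logarithmic decay were proved by Burq \cite{Bu}, using boundary Carleman estimates of the type introduced by Lebeau--Robbiano \cite{LR}. Obstacles with exponential growth can be found in \cite{BCGLL}. For the clamped plate, $s=2$, uniqueness at all frequencies is in Bourgeois--Hazard \cite{BH}. Boundary Carleman estimates are already much harder in that case, see Le Rousseau--Robbiano \cite{LRR}.

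For non-integer $s$, the existing scattering theory deals with potentials in the whole space. The limiting absorption principle holds there outside a discrete set of possible embedded eigenvalues; see Ben-Artzi--Nemirovsky \cite{BN} and Zilberberg--Cakoni--Vogelius \cite{ZCV}. Ishida--L\H orinczi--Sasaki \cite{ILS} exclude such eigenvalues under conditions of virial or smallness type. Inverse scattering for potentials and media is studied in \cite{DGM,Z}. To our knowledge, it was not known whether a general obstacle can produce embedded eigenvalues, and no high energy bound was available. We also know of no earlier proof of \eqref{upper} for integers $s\geq3$.

Both steps of the classical method break down when $s$ is not an integer. Put
\begin{equation}\label{q}
q_k(\xi)=\frac{|\xi|^{2s}-k^{2s}}{|\xi|^2-k^2}.
\end{equation}

The first step is Rellich's lemma. For any $g\in C_c^\infty$, the $L^2$ function $q_k(D)^{-1}g$ solves $(H_0-k^{2s})u=0$ outside $\supp g$, and in general it has an algebraic tail. So an eigenfunction $u$ cannot be shown to vanish near infinity from the equation alone. We consider $g=q_k(D)u$ instead. It solves the ordinary Helmholtz equation in $\Omega$, and therefore vanishes there. Since $u$ vanishes on $K$, we get $\langle q_k(D)u,u\rangle=0$, and $u=0$ because $q_k>0$. For $s=\frac12$, the function $g=(|D|+k)^{-1}u$ is the weighted depth average used by John \cite{J} in his uniqueness theorem for floating bodies. The quotient \eqref{q} also underlies Kwa\'snicki's analysis of the half-line \cite{Kw}.

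The second step is a Carleman estimate up to the boundary. We have none for $H$, and $g$ satisfies no local boundary condition. We show that none is needed. If the far field is exponentially small, an interior estimate confines $g$ to a layer around $K$ whose width is a small fraction of the wavelength. In this layer $u$ is small by a Hardy inequality, which again contradicts the positivity of $q_k$. The usual Carleman weights lose a power of $k$ here, and would give only $e^{Ck\log k}$. We avoid the loss by adding convexity to the weight at the scale $1/k$.

Section \ref{s2} collects the facts we need about $R_0(z)$. Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} contains the local estimates for the high energy bound. The two parts of Theorem \ref{thmC} are proved in Sections \ref{s6} and \ref{s7}, and Theorem \ref{thmD} in Section \ref{s8}.

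Throughout, $\lambda=k^{2s}$, the Fourier transform is unitary, $\|\cdot\|$ is the norm of $L^2(\R^n)$, and $\langle u,v\rangle=\int u\bar v\,dx$ is extended by duality. We write $\C^\pm=\{\pm\im z\geq0\}$ and $B(r)=\{|x|<r\}$. For a compactly supported distribution $f$, let $\Gamma_kf(\omega)=\hat f(k\omega)$, $\omega\in\Sp$. For $t\in\R$ we set
\[
\|u\|_{t,k}=\|(1+k^{-2}|D|^2)^{t/2}u\|.
\]
The positive constants $c,C,N$ do not depend on $k$ and may change from line to line.

\section{The Free Resolvent}\label{s2}

This section describes the boundary values of $R_0(z)$ and relates them to the Helmholtz equation. The main point is Lemma \ref{lfac}. We begin with compactly supported data.

\begin{lemma}\label{lloc}
Let $\chi\in C_c^\infty(\R^n)$ and $t\in\R$. The operators $\chi R_0(z)\chi:H^t\to H^{t+2s}$ extend to norm continuous functions of $z\in\C^\pm\setminus\{0\}$. Their boundary values are $C^1$ in $\lambda>0$, and
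\begin{equation}\label{poly}
\|\partial_\lambda^j\chi R_0(\lambda\pm i0)\chi\|_{H^t\to H^{t+2s}}\leq Ck^N,\quad j=0,1,\ k\geq1.
\end{equation}
\end{lemma}

\begin{proof}
Only points of $(0,\infty)$ need discussion. Fix $k>0$, let $z$ be near $k^{2s}$, and take $\theta\in C_c^\infty((\frac14,4))$ equal to $1$ on $[\frac12,2]$. The multiplier $(1-\theta(|\xi|/k))(|\xi|^{2s}-z)^{-1}$ is holomorphic in $z$. Both it and its $z$-derivative are $O((1+|\xi|)^{-2s})$, uniformly for $k\geq1$. The rest of $R_0(z)$ is the convolution with
\[
\frac{k^{n-2s}}{(2\pi)^{n}}\int_0^\infty\frac{\theta(r)r^{n-1}}{r^{2s}-k^{-2s}z}\int_{\Sp}e^{ikr\omega\cdot x}\,d\omega\,dr.
\]
In the variable $r^{2s}$, this is the Cauchy integral of a smooth compactly supported function. It is therefore smooth in $(x,z)$ up to the real axis from either side. For bounded $x$ and $k\geq1$, each of its derivatives is at most $Ck^N$.
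\end{proof}

For data in $B$ we use the following estimate of Zhang--Huang--Zheng.

\begin{lemma}[{\cite[Section 4]{ZHZ}}]\label{lB}
Let $b\in C_c^\infty(\R^n)$. For $u\in B$, the function $z\mapsto b(D)R_0(z)u\in B^*$ extends weak* continuously to $\C^\pm\setminus\{0\}$, and $\|b(D)R_0(z)\|_{B\to B^*}$ is bounded on compact subsets of $\C^\pm\setminus\{0\}$.
\end{lemma}

Choose $b=1$ on a large ball. Then $(1-b(D))R_0(z)$ maps $L^2$ to $H^{2s}$, and Lemma \ref{lB} applies to $b$ multiplied by any monomial. Hence $R_0(z)$ is bounded from $B$ to $B^*$ and to $H^{2s}_{\rm loc}$, locally uniformly in $z$. By the compactness of local Sobolev embeddings,
\begin{equation}\label{cont}
\C^\pm\setminus\{0\}\ni z\mapsto R_0(z)u\in H^s_{\rm loc}\quad\text{is continuous for }u\in B.
\end{equation}

Let $G_k=(-\Delta-k^2-i0)^{-1}$, to which Lemma \ref{lloc} applies with $s=1$. We recall some classical facts, see \cite[Chapter 9]{M}. If $f$ has compact support, then $G_kf$ is real analytic outside $\supp f$, and
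\begin{equation}\label{far}
G_kf(r\omega)=c_nk^{\frac{n-3}2}r^{-\frac{n-1}2}e^{ikr}\big(\Gamma_kf(\omega)+O(r^{-1})\big),\quad r\to\infty,
\end{equation}
where $c_n\neq0$. This expansion may be differentiated in $r$. A solution of $(\Delta+k^2)w=0$ in all of $\R^n$ with an expansion of this form is zero. Finally, by Rellich's lemma and analyticity,
\begin{equation}\label{rel}
\Gamma_kf=0\quad\Longrightarrow\quad G_kf=0\ \text{ in the unbounded component of }\R^n\setminus\supp f.
\end{equation}

The function $q_1$ extends to a positive continuous function on $\R^n$, and $q_k(\xi)=k^{2s-2}q_1(\xi/k)$. Thus
\begin{equation}\label{qsize}
c(1+k^{-2}|\xi|^2)^{s-1}\leq k^{2-2s}q_k(\xi)\leq C(1+k^{-2}|\xi|^2)^{s-1}.
\end{equation}

\begin{lemma}\label{lfac}
Let $f\in H^{-s}$ and $g\in H^{2-s}$ have compact support. Then
\begin{gather}
\im\langle R_0(\lambda+i0)f,f\rangle=\frac{\pi}{2s}k^{n-2s}\|\Gamma_kf\|_{L^2(\Sp)}^2,\label{flux}\\
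R_0(\lambda+i0)(-\Delta-k^2)g=q_k(D)^{-1}g\in H^s.\label{fac}
\end{gather}
\end{lemma}

\begin{proof}
The left side of \eqref{flux} is the limit as $\epsilon\downarrow0$ of
\[
\int\frac{\epsilon|\hat f(\xi)|^2}{(|\xi|^{2s}-\lambda)^2+\epsilon^2}\,d\xi.
\]
Since $\hat f$ is continuous, polar coordinates give \eqref{flux}. The multiplier $(|\xi|^2-k^2)(|\xi|^{2s}-\lambda-i\epsilon)^{-1}$ has modulus at most $q_k^{-1}$ and tends to $q_k^{-1}$ almost everywhere. So \eqref{fac} follows from \eqref{qsize} and dominated convergence.
\end{proof}

\section{Absence of Exceptional Energies}\label{s3}

In this section we reduce $R(z)$ to an operator $T(z)$ acting on sources supported in $K$. The main result is Proposition \ref{prel}, from which Theorem \ref{thmA} follows.

Let $X=\{f\in H^{-s};\ \supp f\subset K\}$, with the norm of $H^{-s}$, and let $X^*$ be the space of bounded conjugate linear functionals on $X$. We write $\langle h,f\rangle$ for the value of $h\in X^*$ at $f$, and $\langle f,h\rangle$ for its conjugate. Define $\gamma:H^s_{\rm loc}\to X^*$ by $\langle\gamma u,f\rangle=\langle u,f\rangle$. Since $X$ is the annihilator of $\Hs(\Omega)$,
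\begin{equation}\label{dist}
\|\gamma u\|_{X^*}=\dist_{H^s}(u,\Hs(\Omega)),\quad u\in H^s.
\end{equation}
Thus the Dirichlet condition reads $\gamma u=0$. Note that $\gamma$ is compact on $H^t$ for $t>s$. We set
\[
T(z)=\gamma R_0(z):X\to X^*,\quad z\in\C^\pm\setminus\{0\}.
\]
This is norm continuous in $z$ by Lemma \ref{lloc}. The next lemma is a standard formula of Krein type; compare \cite{P}.

\begin{lemma}\label{lkrein}
Each $T(z)-T(-1)$ is compact, and $T(z)$ is Fredholm of index zero. If $z\notin[0,\infty)$, then $T(z)$ is invertible and
\begin{equation}\label{krein}
R(z)=R_0(z)-R_0(z)T(z)^{-1}\gamma R_0(z).
\end{equation}
\end{lemma}

\begin{proof}
Let $z\notin[0,\infty)$. Then
\[
\langle T(z)f,f\rangle=\int\frac{|\hat f(\xi)|^2}{|\xi|^{2s}-z}\,d\xi.
\]
So $T(z)$ is injective, and $T(-1)$ is coercive, hence invertible. The difference $T(z)-T(-1)=(z+1)\gamma R_0(z)R_0(-1)$ factors through $H^{3s}$ and is compact. By norm continuity, it remains compact at $z=\lambda\pm i0$. This proves all but \eqref{krein}.

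For $u\in L^2$, put $f=T(z)^{-1}\gamma R_0(z)u$ and $v=R_0(z)(u-f)\in H^s$. Then $\gamma v=0$, so $v\in\Hs(\Omega)$. Moreover $\langle(H_0-z)v,\phi\rangle=\langle u,\phi\rangle$ for all $\phi\in\Hs(\Omega)$. Hence $v=R(z)u$.
\end{proof}

\begin{proposition}\label{prel}
For every obstacle and every $\lambda>0$, the operators $T(\lambda\pm i0)$ are invertible.
\end{proposition}

\begin{proof}
Complex conjugation exchanges the two signs. By Lemma \ref{lkrein}, it suffices to show that $T(\lambda+i0)f=0$ implies $f=0$.

For such $f$, \eqref{flux} gives $\Gamma_kf=0$. Since $\Omega$ is connected, \eqref{rel} shows that $g=G_kf$ is supported in $K$. By Lemma \ref{lloc} we have $g\in H^{2-s}$, so $g$ is itself an element of $X$. Since $f=(-\Delta-k^2)g$, formula \eqref{fac} gives
\[
0=\langle T(\lambda+i0)f,g\rangle=\langle q_k(D)^{-1}g,g\rangle=\int\frac{|\hat g(\xi)|^2}{q_k(\xi)}\,d\xi.
\]
As $q_k>0$, we conclude that $g=0$ and $f=0$.
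\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{lkrein} and Proposition \ref{prel}, $T(z)^{-1}$ is norm continuous on $\C^\pm\setminus\{0\}$. For $u,v\in B$, formula \eqref{krein} reads
\begin{equation}\label{krein2}
\langle R(z)u,v\rangle=\langle R_0(z)u,v\rangle-\langle T(z)^{-1}\gamma R_0(z)u,\gamma R_0(\bar z)v\rangle.
\end{equation}
By Lemma \ref{lB} and \eqref{cont}, the right side is continuous on $\C^\pm\setminus\{0\}$ and is locally bounded by $C\|u\|_B\|v\|_B$. This gives \eqref{lap} and the boundary values. By Stone's formula, the spectral measure of each $u\in C_c^\infty(\Omega)$ has a continuous density on $(0,\infty)$. These functions are dense in $L^2(\Omega)$. Finally, $H\geq0$, and $Hu=0$ implies $|D|^su=0$ and thus $u=0$.
\end{proof}

\section{Unitarity of the Wave Operators}\label{s4}

This section derives Theorem \ref{thmB} by the smooth perturbation method of Kato and Lavine. We use the following criterion \cite[Theorems XIII.25 and XIII.30]{RS}. Let $L$ be self-adjoint, $Z$ bounded, and $I$ a compact interval. If $Z(L-z)^{-1}Z^*$ is uniformly bounded for $\re z\in I$ and $0<|\im z|\leq1$, then
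\begin{equation}\label{kato}
\int_\R\|Ze^{-itL}1_I(L)u\|^2dt\leq C\|u\|^2.
\end{equation}

Put $A=R(-1)$, $A_0=R_0(-1)$ and $Z=\gamma A_0:L^2\to X^*$. The operator $Z$ is compact, and its adjoint is $X\ni f\mapsto A_0f$. By \eqref{krein}, $A_0-A$ is compact and
\begin{equation}\label{diff}
|\langle(A_0-A)u,v\rangle|\leq C\|Zu\|_{X^*}\|Zv\|_{X^*}.
\end{equation}

\begin{lemma}\label{lsmooth}
For every compact interval $I\subset(0,\infty)$, \eqref{kato} holds for $L=H_0$ and for $L=H$.
\end{lemma}

\begin{proof}
For $f,f'\in X$, the resolvent identity gives
\begin{align*}
(z+1)\gamma R_0(z)A_0f&=(T(z)-T(-1))f,\\
(z+1)\langle R_0(z)A_0f,A_0f'\rangle&=\langle\gamma R_0(z)A_0f,f'\rangle-\langle A_0f,A_0f'\rangle.
\end{align*}
So $\gamma R_0(z)A_0$ and $ZR_0(z)Z^*$ are uniformly bounded from $X$ to $X^*$ for the relevant $z$. For non-real $z$, \eqref{krein2} holds for all $u,v\in L^2$. Taking $u=A_0f$ and $v=A_0f'$, we see that $ZR(z)Z^*$ is uniformly bounded as well.
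\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We have $HAA_0-AA_0H_0=1_\Omega A_0-A$. Hence, for $u\in L^2(\R^n)$ and $v\in L^2(\Omega)$,
\[
\frac{d}{dt}\langle AA_0e^{-itH_0}u,e^{-itH}v\rangle=i\langle(A_0-A)e^{-itH_0}u,e^{-itH}v\rangle.
\]
Let $\phi\in C_c((0,\infty))$ be real. Replace $u$ by $(1+H_0)\phi(H_0)u$ and $v$ by $(1+H)\phi(H)v$, and integrate in $t$. By \eqref{diff}, Lemma \ref{lsmooth} and the Cauchy--Schwarz inequality, the operators
\[
\phi(H)e^{itH}1_\Omega e^{-itH_0}\phi(H_0)
\]
and their adjoints are strongly Cauchy as $t\to\pm\infty$.

Since $A-A_0$ is compact, polynomial approximation shows that $\phi(H)1_\Omega-\phi(H_0)$ is compact. Both unitary groups tend weakly to zero, because their generators are absolutely continuous. Therefore $e^{itH}1_\Omega e^{-itH_0}\phi(H_0)^2$ and $e^{itH_0}e^{-itH}\phi(H)^2$ converge strongly. By density, $W_\pm$ exist, and $W_\pm^*$ are the strong limits of the isometries $e^{itH_0}e^{-itH}$. Since $1_K\phi(H_0)$ is compact, $W_\pm$ are isometric too. Thus they are unitary, and they intertwine $H_0$ and $H$.
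\end{proof}

\section{Local Estimates Outside a Smooth Obstacle}\label{s5}

Here we prove three estimates that do not involve $H_0$, of which Lemma \ref{llayer} is the main one. In this section and the next, $K$ is smooth and $d(x)=\dist(x,K)$. We fix $d_0>0$ so small that $d$ is smooth with bounded derivatives on $\{0<d<4d_0\}$, and that every point of $\partial K$ lies on a closed ball of radius $d_0$ contained in $K$.

We shall use the mean value property of the Helmholtz equation. Fix a radial $\psi\in C_c^\infty(B(1))$ with $\psi\geq0$ and $\int\psi=1$. For $\delta=\eta/k$ with $0<\eta\leq1$, let
\[
\psi_\delta(x)=\Big(\int\psi(y)\cos(\eta y_1)\,dy\Big)^{-1}\delta^{-n}\psi(x/\delta).
\]
The spherical means of a solution $w$ about $x$ equal $w(x)$ times those of $\cos(ky_1)$ about $0$. Hence
\begin{equation}\label{mean}
w(x)=(w*\psi_\delta)(x)\quad\text{if }(\Delta+k^2)w=0\text{ in }x+B(\delta).
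\end{equation}
Since $\hat\psi$ decays rapidly, for every $t\in\R$ we have
\begin{equation}\label{moll}
\|g*\psi_\delta\|+k^{-1}\|\nabla(g*\psi_\delta)\|\leq C_{\eta,t}\|g\|_{t,k}.
\end{equation}

The first estimate is a quantitative form of \eqref{rel}, of the kind used in \cite{Bu}.

\begin{lemma}\label{lfar}
Let $E\subset\Omega$ be compact and $M>0$. There exists $M'>0$ such that the following holds for all large $k$. If $f\in X$, $\|f\|_{H^{-s}}=1$ and $\|\Gamma_kf\|_{L^2(\Sp)}\leq e^{-M'k}$, then $w=G_kf$ satisfies
\[
\sup_E\,(|w|+|\nabla w|)\leq e^{-Mk}.
\]
\end{lemma}

\begin{proof}
By \eqref{poly} for $G_k$ and \eqref{mean} with $\eta=1$, we have $|w|\leq Ck^N$ on each compact subset of $\Omega$. Take $R\geq1$ with $K\subset B(R)$. For $r\geq R$, expand
\[
r^{\frac{n-1}2}w(r\omega)=\sum_jy_j(r)Y_j(\omega)
\]
in an orthonormal basis of spherical harmonics. Then $y_j''=(b_jr^{-2}-k^2)y_j$ with $b_j\geq-\frac14$. Let $L\geq1$.

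If $b_j\geq(R+3)^2(L^2+1)k^2$, then $(|y_j|^2)''\geq L^2k^2|y_j|^2$ on $[R,R+3]$. The maximum principle gives
\[
|y_j(r)|^2\leq e^{-Lk}\big(|y_j(R)|^2+|y_j(R+3)|^2\big),\quad R+1\leq r\leq R+2.
\]
For the other $j$, the function $e_j=|y_j|^2+k^{-2}|y_j'|^2$ satisfies $|e_j'|\leq|b_j|k^{-1}r^{-2}e_j$, so $e_j(r)\leq e^{CL^2k}e_j(\infty)$. By \eqref{far}, $\sum_je_j(\infty)\leq Ck^{n-3}\|\Gamma_kf\|^2_{L^2(\Sp)}$. With $V=\{R+1<|x|<R+2\}$, we obtain
\begin{equation}\label{ann}
\|w\|_{L^2(V)}^2\leq Ck^N\big(e^{-Lk}+e^{CL^2k-2M'k}\big).
\end{equation}

Choose a connected open set $U\Subset\Omega$ containing $E$ and $\overline V$. The function $W(x,y)=e^{ky}w(x)$ is harmonic in $\Omega\times\R$. We apply the three balls inequality along chains of balls (see \cite{ARRV}), together with interior estimates. This gives $\vartheta\in(0,1)$ and $C$, depending only on $E,V,U$, such that
\[
\sup_{E\times\{0\}}(|W|+|\nabla W|)\leq C\|W\|_{L^2(V\times(-1,1))}^{\vartheta}\|W\|_{L^2(U\times(-2,2))}^{1-\vartheta}.
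\]
The right side is at most $Ck^Ne^{2k}\|w\|_{L^2(V)}^\vartheta$. In view of \eqref{ann}, it remains to choose first $L$ and then $M'$ large.
\end{proof}

The second estimate carries smallness to within a fraction of a wavelength of $K$. Nothing is assumed about $g$ on $\partial K$.

\begin{lemma}\label{llayer}
Let $t\in\R$, $0<\eta\leq1$ and $\varepsilon>0$, and put $\delta=\eta/k$. There exists $C_1>0$ such that the following holds for all large $k$. If $g\in H^t(\R^n)$ solves $(\Delta+k^2)g=0$ in $\{0<d<3d_0\}$, then
\[
\|g\|_{L^2(3\delta<d<d_0)}\leq\varepsilon\|g\|_{t,k}+e^{C_1k}\|g\|_{H^1(d_0<d<2d_0)}.
\]
\end{lemma}

\begin{proof}
Let $\kappa$ bound the norm of the Hessian $\nabla^2d$ on $\{0<d<3d_0\}$, and let $\beta=1+8\kappa+4\kappa^2$. For $k\geq1$, define $\varphi$ on $[0,3d_0]$ by
\[
\varphi(0)=0,\qquad\varphi'(r)=e^{\beta r}\Big(2-\frac1{1+kr}\Big).
\]
Direct differentiation gives
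\begin{equation}\label{weight}
1\leq\varphi'\leq C,\qquad\varphi''\geq\beta\varphi'+\frac{k}{(1+kr)^2},\qquad|\varphi^{(j)}|\leq Ck^{j-2}\varphi''\quad(j=3,4).
\end{equation}
Let $\tau=Lk$ with $L\geq1$, and $\Phi=\tau\varphi(d)$. Below, $\varphi'$ and $\varphi''$ are evaluated at $d(x)$, and $C$ does not depend on $L$. We have $e^\Phi(-\Delta-k^2)e^{-\Phi}=P_1+P_2$, where
\[
P_1=-\Delta-|\nabla\Phi|^2-k^2,\qquad P_2=2\nabla\Phi\cdot\nabla+\Delta\Phi
\]
are symmetric and antisymmetric respectively. For $v\in C_c^\infty(\{0<d<3d_0\})$, computing $[P_1,P_2]$ gives
\begin{align*}
\|(P_1+P_2)v\|^2={}&\|P_1v\|^2+\|P_2v\|^2+4\int\nabla^2\Phi(\nabla v,\nabla\bar v)\,dx\\
&+\int\big(4\nabla^2\Phi(\nabla\Phi,\nabla\Phi)-\Delta^2\Phi\big)|v|^2dx.
\end{align*}
Here $\nabla^2\Phi=\tau\varphi''\nabla d\otimes\nabla d+\tau\varphi'\nabla^2d$, with $|\nabla d|=1$ and $(\nabla^2d)\nabla d=0$. Also $|\Delta^2\Phi|\leq C\tau k^2\varphi''$ by \eqref{weight}. Therefore
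\begin{equation}\label{comm}
\begin{split}
\|(P_1+P_2)v\|^2\geq{}&\|P_1v\|^2-4\kappa\tau\int\varphi'|\nabla v|^2dx\\
&+\int\big(4\tau^3(\varphi')^2-C\tau k^2\big)\varphi''|v|^2dx.
\end{split}
\end{equation}
To control the negative term, integrate by parts:
\[
\int\varphi'|\nabla v|^2dx=\re\langle P_1v,\varphi'v\rangle+\int\Big(\tau^2(\varphi')^3+k^2\varphi'+\tfrac12\Delta\big(\varphi'(d)\big)\Big)|v|^2dx.
\]
Since $\tau\varphi'\geq k\geq1$, it follows that
\[
4\kappa\tau\int\varphi'|\nabla v|^2dx\leq\|P_1v\|^2+\int\Big((4\kappa^2+8\kappa)\tau^3(\varphi')^3+C\tau k\varphi''\Big)|v|^2dx.
\]
We insert this in \eqref{comm} and use $\beta\varphi'\leq\varphi''$. For large $L$ we get
\begin{equation}\label{carl}
\tau^3\int\varphi''|v|^2dx\leq\|(P_1+P_2)v\|^2.
\end{equation}

Let $\zeta$ be a smooth function of $d$ which equals $1$ for $3\delta\leq d\leq d_0$, and $0$ for $d\leq2\delta$ and for $d\geq2d_0$. We may assume that its derivatives of order $j\leq2$ are $O(\delta^{-j})$ in the inner transition region and $O(1)$ in the outer one. Apply \eqref{carl} to $v=e^\Phi\zeta g$, for which $(P_1+P_2)v=-e^\Phi[\Delta,\zeta]g$. Near the inner region we have $g=g*\psi_\delta$. By \eqref{moll}, the right side of \eqref{carl} is at most
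\[
C_{\eta,t}\,k^4e^{2\tau\varphi(3\delta)}\|g\|_{t,k}^2+Ce^{C\tau}\|g\|_{H^1(d_0<d<2d_0)}^2.
\]
For $d\geq3\delta$ we have $1+kd\leq4e^{\tau(d-3\delta)}$ and $\Phi\geq\tau\varphi(3\delta)+\tau(d-3\delta)$. By \eqref{weight}, this gives $\varphi''e^{2\Phi}\geq\frac k{16}e^{2\tau\varphi(3\delta)}$. Consequently
\[
\frac{L^3k^4}{16}\|g\|_{L^2(3\delta<d<d_0)}^2\leq C_{\eta,t}\,k^4\|g\|_{t,k}^2+Ce^{CLk}\|g\|_{H^1(d_0<d<2d_0)}^2.
\]
The lemma follows on fixing $L$ large in terms of $\eta$, $t$ and $\varepsilon$.
\end{proof}

The third estimate is a standard inequality of Hardy type.

\begin{lemma}\label{lhardy}
Let $t>0$, and let $v\in H^t(\R^n)$ vanish almost everywhere on $K$. Then
\[
\|v\|_{L^2(d<4\delta)}\leq C\delta^t\||D|^tv\|,\quad0<\delta\leq d_0.
\]
\end{lemma}

\begin{proof}
Write $v=v_1+v_2$ with $\hat v_1=1_{\{|\xi|\leq1/\delta\}}\hat v$, and fix an integer $l>t$. Then
\[
\|v_2\|+\delta^l\|\nabla^lv_1\|\leq C\delta^t\||D|^tv\|.
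\]
The balls $U_i$ of radius $5\delta$ centred at a maximal $\delta$-separated subset of $\partial K$ cover $\{0<d<4\delta\}$ with bounded overlap. Each $U_i$ contains a ball $U_i'\subset K$ of radius $\delta$ whose boundary passes through the centre of $U_i$. All the pairs $(U_i,U_i')$ are similar, so the Poincar\'e inequality of order $l$ gives
\[
\|v_1\|_{L^2(U_i)}\leq C\big(\|v_1\|_{L^2(U_i')}+\delta^l\|\nabla^lv_1\|_{L^2(U_i)}\big).
\]
On $U_i'$ we have $v_1=-v_2$. Squaring and summing over $i$ proves the lemma.
\end{proof}

\section{High Energy Resolvent Estimates: I}\label{s6}

This section proves the upper bound \eqref{upper}. The main step is the following quantitative version of Proposition \ref{prel}.

\begin{proposition}\label{pT}
If $K$ is a smooth obstacle, then
\[
\|T(\lambda\pm i0)^{-1}\|_{X^*\to X}\leq Ce^{Ck},\quad k\geq1.
\]
\end{proposition}

\begin{proof}
By conjugation and continuity, it suffices to treat the plus sign and large $k$. Let $\eta,\varepsilon\in(0,1)$ be small numbers, to be fixed at the end, and let $C_1$ be given by Lemma \ref{llayer} with $t=2-s$. Take $\chi\in C_c^\infty(\R^n)$ equal to $1$ on $\{d\leq3d_0\}$. Let $M'$ be given by Lemma \ref{lfar} for
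\[
E=\supp\chi\cap\{d\geq d_0\},\qquad M=C_1+2.
\]
Suppose that for arbitrarily large $k$ there is $f\in X$ with
\begin{equation}\label{contra}
\|f\|_{H^{-s}}=1,\qquad\|T(\lambda+i0)f\|_{X^*}\leq e^{-(2M'+2)k}.
\end{equation}
It is enough to derive a contradiction. In what follows, $c$ and $C$ do not depend on $\eta$ or $\varepsilon$, and $o(1)$ refers to $k\to\infty$.

\emph{Step 1: removing the radiation.} By \eqref{flux} and \eqref{contra}, Lemma \ref{lfar} applies to $w=G_kf$. Thus $|w|+|\nabla w|\leq e^{-Mk}$ on $E$, and
\[
(-\Delta-k^2)(\chi w)=f+f_1,\qquad f_1=-[\Delta,\chi]w,\qquad\|f_1\|\leq Ce^{-Mk}.
\]
Define
\[
v=q_k(D)^{-1}(\chi w)\in H^s,\qquad g=k^{2-2s}\chi w,\qquad a=\|v\|_{s,k}.
\]
Then $(H_0-\lambda)v=f+f_1$, so $\frac12\leq\|(H_0-\lambda)v\|_{H^{-s}}\leq Ck^{3s}a$. In particular, any quantity of size $O(k^Ne^{-k})$ is both $o(a)$ and $o(a^2)$.

By \eqref{fac}, $v=R_0(\lambda+i0)(f+f_1)$. Hence \eqref{poly} and \eqref{contra} give $\|\gamma v\|_{X^*}\leq e^{-k}$. By \eqref{dist}, we can write
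\[
v=v_0+v_1,\qquad v_0\in\Hs(\Omega),\qquad\|v_1\|_{H^s}\leq e^{-k},\qquad\|v_0\|_{s,k}\leq2a.
\]

\emph{Step 2: a lower bound for $\langle g,v\rangle$.} We have
\[
\big|\,\||D|^sv\|^2-k^{2s}\|v\|^2\big|=|\langle f+f_1,v\rangle|\leq\|\gamma v\|_{X^*}+\|f_1\|\,a=o(a^2).
\]
Since $a^2\leq C(\|v\|^2+k^{-2s}\||D|^sv\|^2)$, this gives $\|v\|\geq ca$. If $s\geq1$, then $\|v\|_{s-1,k}\geq\|v\|$. If $s<1$, then $\|v\|\leq\|v\|_{s-1,k}^{s}\,a^{1-s}$ by H\"older's inequality. In both cases $\|v\|_{s-1,k}\geq ca$. As $g=k^{2-2s}q_k(D)v$, \eqref{qsize} yields
\begin{equation}\label{low}
\langle g,v\rangle\geq ca^2,\qquad\|g\|_{2-s,k}\leq Ca.
\end{equation}

\emph{Step 3: an upper bound for $\langle g,v\rangle$.} Let $\delta=\eta/k$ and $\rho=\rho_0(d/\delta)$, where $\rho_0:\R\to[0,1]$ is a fixed smooth function equal to $1$ on $(-\infty,3]$ and $0$ on $[4,\infty)$. Split
\begin{equation}\label{split}
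\langle g,v\rangle=\langle g,v_1\rangle+\langle g,\rho v_0\rangle+\langle(1-\rho)g,v_0\rangle.
\end{equation}
The first term is $o(a^2)$.

For the second term, let $l\geq0$ be the largest integer strictly less than $s$. For $|\nu|\leq l$, the function $\partial^\nu v_0\in H^{s-|\nu|}$ vanishes almost everywhere on $K$. Leibniz' formula and Lemma \ref{lhardy} give
\begin{align*}
\|\rho v_0\|_{l,k}&\leq C\sum_{j+|\nu|\leq l}k^{-j-|\nu|}\delta^{-j}\|\partial^\nu v_0\|_{L^2(d<4\delta)}\\
&\leq C\sum_{j+|\nu|\leq l}\eta^{s-j-|\nu|}k^{-s}\||D|^sv_0\|\leq C\eta^{s-l}a.
\end{align*}
Since $l\geq s-2$, we get $|\langle g,\rho v_0\rangle|\leq\|g\|_{2-s,k}\|\rho v_0\|_{l,k}\leq C\eta^{s-l}a^2$.

For the third term, Lemma \ref{llayer} and the smallness of $w$ on $E$ give
\[
\|(1-\rho)g\|\leq\|g\|_{L^2(d>3\delta)}\leq C\varepsilon a+Ck^Ne^{(C_1-M)k}=(C\varepsilon+o(1))a.
\]

Combining these bounds with \eqref{low} and \eqref{split}, we obtain
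\[
c\leq C(\eta^{s-l}+\varepsilon)+o(1).
\]
This is false for large $k$ if $\eta$ and $\varepsilon$ were chosen small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(i)]
Let $z\to\lambda\pm i0$ in \eqref{krein}, and use \eqref{poly} and Proposition \ref{pT}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The cut-off spectral density
\[
\mathcal E(\lambda)=(2\pi i)^{-1}\chi\big(R(\lambda+i0)-R(\lambda-i0)\big)\chi
\]
is $C^1$ on $(0,\infty)$. Since $(T^{-1})'=-T^{-1}T'T^{-1}$, Lemma \ref{lloc} and Proposition \ref{pT} bound the norms of $\mathcal E(\lambda)$ and $\mathcal E'(\lambda)$ by $Ce^{Ck}$ on $\supp\Theta$.

Take $\theta\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$, and let $r\geq1$. We insert
\[
1=\theta(r^{-2s}H)+\big(1-\theta(r^{-2s}H)\big)
\]
next to $\Theta(H)$. By Stone's formula and one integration by parts in $\lambda$, the first part has norm at most $C|t|^{-1}e^{Cr}$. By the spectral theorem, the second has norm at most $Cr^{-\sigma}$. For large $|t|$ we choose $r=(2C)^{-1}\log|t|$. For bounded $t$ the claim is trivial.
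\end{proof}

\section{High Energy Resolvent Estimates: II}\label{s7}

This section proves the lower bound in Theorem \ref{thmC}. We use the whispering gallery modes of a spherical shell which is opened along an axis. Their high angular momentum also suppresses the non-local leakage through the wall.

Let $n\geq3$ and $x'=(x_1,x_2)$. The set $\{5\leq|x|\leq6,\ |x'|\geq\frac34\}$ has connected complement. Rounding its edges, we obtain a smooth obstacle $K$ with
\begin{equation}\label{band}
\{5\leq|x|\leq6,\ |x'|\geq1\}\subset K\subset\{5\leq|x|\leq6\}.
\end{equation}

Let $Y_m(\omega)=c_m(\omega_1+i\omega_2)^m$ be normalized in $L^2(\Sp)$, so that $0<c_m\leq Cm^N$. Let $\Pi_m$ be the orthogonal projection of $L^2(\R^n)$ onto the functions of the form $b(|x|)Y_m(x/|x|)$. By Schur orthogonality, $\Pi_m$ is a weighted average of rotations. It therefore commutes with radial Fourier multipliers and preserves $C_c^\infty(B(5))$.

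It follows that $\Pi_m$ reduces the Dirichlet realization of $(-\Delta)^s$ in $B(5)$, which has compact resolvent. Let $\lambda_m$ be its lowest eigenvalue in the range of $\Pi_m$, and let $u_m\in\Hs(B(5))$ be an eigenfunction in this range with $\|u_m\|=1$. The $u_m$ are orthogonal, so $\lambda_m\to\infty$. Testing with $b(|x|)Y_m$ for a fixed non-zero $b\in C_c^\infty((1,2))$ gives $\lambda_m\leq Cm^{2s}$.

\begin{lemma}\label{lquasi}
The distributions $F_m=(H_0-\lambda_m)u_m$ satisfy
\[
|\langle F_m,v\rangle|\leq Ce^{-cm}\|v\|_{H^s},\quad v\in\Hs(\Omega).
\]
\end{lemma}

\begin{proof}
We may assume $v\in C_c^\infty(\Omega)$. Take $\zeta\in C_c^\infty(\{|x'|<|x|/2\})$ equal to $1$ near $\{5\leq|x|\leq6,\ |x'|\leq1\}$. On $\supp\zeta$ we have $|Y_m(x/|x|)|\leq c_m2^{-m}$. So the operator $\Pi_m\zeta$ has norm at most $Cm^N2^{-m}$ on $L^2$. It is uniformly bounded on $H^{2s}$, and by interpolation its norm on $H^s$ is at most $Cm^N2^{-m/2}$. Since $\Pi_mF_m=F_m$ and $\|F_m\|_{H^{-s}}\leq Cm^{2s}$,
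\[
|\langle F_m,\zeta v\rangle|=|\langle F_m,\Pi_m\zeta v\rangle|\leq Cm^N2^{-m/2}\|v\|_{H^s}.
\]

By \eqref{band}, $(1-\zeta)v$ vanishes near $\{5\leq|x|\leq6\}$. In $B(5)$ we have $F_m=0$. For $|x|>6$,
\[
F_m(x)=c_{n,s}\int_{B(5)}|x-y|^{-n-2s}u_m(y)\,dy,
\]
where $c_{n,s}=0$ if $s$ is an integer. The Gegenbauer expansion of $|x-y|^{-n-2s}$ is a series of homogeneous polynomials in $y$, whose term of degree $j$ is bounded by $C(1+j)^N|y|^j|x|^{-j-n-2s}$. As $u_m$ is orthogonal to all polynomials of degree less than $m$,
\[
|F_m(x)|\leq Cm^N(5/6)^m|x|^{-n-2s},\quad|x|>6.
\]
Hence $|\langle F_m,(1-\zeta)v\rangle|\leq Cm^N(5/6)^m\|v\|$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(ii)]
Since $B(5)\subset\Omega$, the function $u_m$ lies in the form domain of $H$. Let $\mu_m$ be its spectral measure for $H$, which is a probability measure. The norms $\|v\|_{H^s}$ and $\|(1+H)^{1/2}v\|$ are equivalent on $\Hs(\Omega)$, so Lemma \ref{lquasi} means that
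\[
\int\frac{(\lambda-\lambda_m)^2}{1+\lambda}\,d\mu_m(\lambda)\leq Ce^{-2cm}.
\]
Outside $I_m=\{|\lambda-\lambda_m|\leq e^{-cm/2}\}$, the integrand is at least $e^{-cm}/(2+\lambda_m)$. Thus $\mu_m(I_m)\geq\frac12$ for large $m$. By Theorem \ref{thmA}, $\mu_m$ has the density $\pi^{-1}\im\langle R(\lambda+i0)u_m,u_m\rangle$. So there is $k_m^{2s}\in I_m$ with
\[
\im\langle R(k_m^{2s}+i0)u_m,u_m\rangle\geq\frac\pi4e^{cm/2}.
\]
We have $k_m\to\infty$ and $k_m\leq Cm$. It remains to take $\chi=1$ on $B(5)$ and to decrease $c$.
\end{proof}

\section{Determination of the Obstacle}\label{s8}

In this section $k>0$ is fixed, and we prove Theorem \ref{thmD}. The argument follows the factorization method of Kirsch \cite{Ki}, in the form modulo finite rank that is used in monotonicity methods \cite{AG}.

The Dirichlet condition for \eqref{total} is $\gamma u_\omega=0$. By Proposition \ref{prel}, it has the unique solution $f_\omega=T(\lambda+i0)^{-1}\gamma e^{ik\omega\cdot x}$. For $\phi\in L^2(\Sp)$, put
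\[
\Gamma_k^*\phi(x)=(2\pi)^{-n/2}\int_{\Sp}e^{ik\omega\cdot x}\phi(\omega)\,d\omega,
\]
so that $\langle\Gamma_k^*\phi,f\rangle=\langle\phi,\Gamma_kf\rangle_{L^2(\Sp)}$. Then $(2\pi)^{-n/2}\mathcal A_k$ is the kernel of the quadratic form
\begin{equation}\label{form}
Q(\phi)=\langle T(\lambda+i0)^{-1}\gamma\Gamma_k^*\phi,\gamma\Gamma_k^*\phi\rangle.
\end{equation}
We attach the index $j$ to the objects associated with $K_j$.

\begin{lemma}\label{lrange}
If $Q_1=Q_2$, then $\Gamma_kX_1\subset\Gamma_kX_2+Y$ for a finite dimensional space $Y$.
\end{lemma}

\begin{proof}
By Lemma \ref{lkrein}, $T_1(\lambda+i0)^{-1}$ is a compact perturbation of the coercive operator $T_1(-1)^{-1}$. We approximate the perturbation by an operator of finite rank, with range spanned by $f_1,\dots,f_J\in X_1$. This gives
\[
\re\langle T_1(\lambda+i0)^{-1}h,h\rangle\geq c\|h\|_{X_1^*}^2-C\sum_{i=1}^J|\langle h,f_i\rangle|^2,\quad h\in X_1^*.
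\]
Take $h=\gamma_1\Gamma_k^*\phi$, and use \eqref{form} and $Q_1=Q_2$. For every $f\in X_1$ and $\phi\in L^2(\Sp)$ we obtain
\[
|\langle\phi,\Gamma_kf\rangle|\leq C\|f\|_{H^{-s}}\Big(\|\gamma_2\Gamma_k^*\phi\|_{X_2^*}+\sum_{i=1}^J|\langle\phi,\Gamma_kf_i\rangle|\Big).
\]
By the Hahn--Banach theorem, $\Gamma_kf$ is the sum of an element of $\Gamma_kX_2$ and a linear combination of the $\Gamma_kf_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Suppose $K_1\not\subset K_2$. Then there is an open ball $U$ with $\overline U\subset K_1\setminus K_2$. The space $\Gamma_kC_c^\infty(U)$ is dense in $L^2(\Sp)$, since the analytic function $\Gamma_k^*\phi$ vanishes on $U$ only if $\phi=0$. In particular, it is infinite dimensional. By Lemma \ref{lrange}, there are $f\in C_c^\infty(U)$ and $f'\in X_2$ with
\[
\Gamma_kf=\Gamma_kf'\neq0.
\]
The set $\Omega_2\setminus\overline U$ is connected, so $G_kf=G_kf'$ there by \eqref{rel}. Define $w=G_kf'$ in $\Omega_2$ and $w=G_kf$ in $\R^n\setminus\overline U$. Then $w$ solves the Helmholtz equation in all of $\R^n$ and has the expansion \eqref{far}. Hence $w=0$ and $\Gamma_kf=0$, a contradiction. Thus $K_1\subset K_2$, and the reverse inclusion follows by symmetry.
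\end{proof}

\end{document}
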